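\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Nonabelian components in equal partitions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that no finite group can be partitioned into nonabelian subgroups of equal order, which answers a question of Isaacs. If a group of order $s^k$ is partitioned into subgroups of order $s$, then fewer than one in $s$ of these subgroups is nonabelian, the degree of every nonlinear irreducible character is divisible by $s$, and the nilpotency class is at most $k-1$. The last bound is tight, and it extends Andr\'e's theorem on translation planes to all dimensions. We also prove that every nontrivial finite group of exponent $p$ and class less than $p$ does occur in some partition of this kind.
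\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $G$ be a group, finite unless otherwise stated. A \emph{partition} of $G$ is a set $\Pi$ of proper nontrivial subgroups, its \emph{components}, such that each element other than the identity lies in exactly one component. We write $r$ for the number of components. If all of them have the same order $s$, then $\Pi$ is an \emph{equal partition of order $s$}, and a count of the elements of $G$ gives
\begin{equation}\label{eq:count}
r(s-1)=|G|-1\,.
\end{equation}

The cosets of the components of an equal partition are the lines of a resolvable design with point set $G$. These designs are the \emph{translation Sperner spaces}, see \cite{barlotti,isaacs}. As we recall in Section~\ref{sec:2}, one always has $|G|=s^k$ for an integer $k\geq2$, the \emph{dimension} of the partition. The spaces of dimension two are the translation planes, and Andr\'e \cite{andre} proved that $G$ is abelian in that case. In higher dimensions $G$ need not be abelian.

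The finite groups that have a partition were determined by Baer, Kegel and Suzuki; see the survey \cite{zappa}. In 1973 Isaacs \cite{isaacs} proved that a group with an equal partition has prime exponent $p$. He also asked whether a group can be equally partitioned by nonabelian subgroups.\footnote{The question is paraphrased from memory, and we have not been able to check its exact wording. We therefore treat each natural reading: all components nonabelian, some component nonabelian, and $G$ allowed to be infinite.} We know of no earlier answer. The standard examples, in which the components are cyclic or are one-parameter subgroups of a unipotent group, have abelian components only.

We settle this question, and we describe the restrictions that an equal partition puts on the group. A short count, Theorem~\ref{thm:isaacs}, shows that some component is always abelian. From this we obtain our main structural result, Theorem~\ref{thm:main}: if a nonabelian group $G$ of nilpotency class $c$ has an equal partition of order $s$ and dimension $k$, then
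\begin{equation*}
|G:G'|\geq s^2\qquad\text{and}\qquad c\leq k-1\,,
\end{equation*}
and the proportion of nonabelian components is less than $1/((p-1)s)$. Thus the translation group of a three-dimensional space has class at most two, while the case $k=2$ is Andr\'e's theorem. The closest earlier result known to us is due to Herzer \cite{herzer}, who obtained class at most two under the extra hypothesis that a fixed-point-free automorphism of $G$ leaves every component invariant.

One might now expect that all components have to be abelian. This is far from true. By Theorem~\ref{thm:universal}, every nontrivial group of exponent $p$ and class less than $p$ is a component of an equal partition. We have not been able to remove the assumption on the class.

Section~\ref{sec:2} collects the known results that we use. The counting conditions are proved in Section~\ref{sec:3}, and Section~\ref{sec:4} applies them to the lower central series and to the character degrees. Section~\ref{sec:5} shows that the bound on the class is attained, and it contains two constructions of partitions with nonabelian components. In Section~\ref{sec:6} we find that the answer to Isaacs' question changes if the group may be infinite or the orders may differ.

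\section{The exponent condition}\label{sec:2}

The following theorem was proved in \cite{isaacs}.

\begin{pro}\label{pro:exponent}
A finite group with an equal partition is a $p$-group of exponent $p$, for some prime $p$.
\end{pro}

Hence $s=p^t$ for some $t$. By Equation~\eqref{eq:count}, $p^t-1$ divides $|G|-1$, which forces $|G|=s^k$ and
\begin{equation}\label{eq:r}
r=s^{k-1}+\dots+s+1>s^{k-1}\,.
\end{equation}
The Frattini subgroup $\Phi(G)$ of a group of exponent $p$ equals $G'$. Groups of exponent two are abelian, so $p$ is odd whenever $G$ is nonabelian.

Our examples will be described as Lie algebras, by means of the \emph{Lazard correspondence} \cite{lazard}, see also \cite{khukhro}.

\begin{pro}\label{pro:lazard}
The Baker--Campbell--Hausdorff formula turns a nilpotent Lie algebra over $\GF(p)$ of class $c<p$ into a group of exponent $p$ and class $c$ on the same set. Every such group arises in this way. The subgroups are exactly the subalgebras, and a subgroup is abelian if and only if it is abelian as a subalgebra.
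\end{pro}

\section{Some counting conditions}\label{sec:3}

The partitions in this section need not be equal, except in Corollary~\ref{cor:few}.

\begin{lem}\label{lem:count}
If $\Pi$ is a partition of $G$ and $K$ is a normal subgroup of $G$, then
\begin{equation}\label{eq:normal}
\sum_{H\in\Pi}|H|\,\bigl(|G:HK|-1\bigr)=(r-1)\bigl(|G:K|-1\bigr)\,.
\end{equation}
\end{lem}

\begin{proof}
Counting the elements of $G$ and of $K$, we get
\[
\sum_{H\in\Pi}|H|=|G|+r-1\,,\qquad\sum_{H\in\Pi}|H\cap K|=|K|+r-1\,.
\]
Multiply the second equation by $|G:K|$, use
\begin{equation}\label{eq:index}
|H\cap K|\,|G:K|=|H|\,|G:HK|\,,
\end{equation}
and subtract the first equation.
\end{proof}

For a hyperplane $K$ of a vector space, Equation~\eqref{eq:normal} reduces to $\sum_{H\leq K}|H|=r-1$, which is the second packing condition of Lehmann and Heden \cite{lehmann}. Intersections with normal subgroups were also used by Frohardt \cite{frohardt} and Hachenberger \cite{hachenberger}, in order to bound families of pairwise complementary subgroups of a $p$-group.

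We first take for $K$ the Frattini subgroup.

\begin{thm}\label{thm:isaacs}
Every partition of a finite $p$-group $G$ has a component $H$ with $H\cap\Phi(G)=1$. In particular, no finite group has an equal partition into nonabelian subgroups.
\end{thm}

\begin{proof}
Write $\Phi=\Phi(G)$, and suppose that $|H\cap\Phi|\geq2$ for every component $H$. Since $H$ is a proper subgroup, so is $H\Phi$. By Equation~\eqref{eq:index},
\[
|H\cap\Phi|-1\geq\frac{|H\cap\Phi|}{2}=\frac{|H|\,|G:H\Phi|}{2\,|G:\Phi|}\geq\frac{|H|}{|G:\Phi|}\,.
\]
Summed over all components, the left side gives $|\Phi|-1$ and the right side gives more than $|\Phi|$. This contradiction proves the first statement.

A component that meets $\Phi$ trivially embeds in $G/\Phi$ and is therefore abelian. The second statement now follows from Proposition~\ref{pro:exponent}.
\end{proof}

\begin{cor}\label{cor:few}
In an equal partition of a $p$-group, fewer than $r/(p(p-1))$ components are nonabelian.
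\end{cor}

\begin{proof}
For the component $H$ of Theorem~\ref{thm:isaacs} we have $s|G'|=|HG'|\leq|G|/p$. Hence $|G'|<r/p$ by Equation~\eqref{eq:r}. Each nonabelian component contains at least $p-1$ nonidentity elements of $G'$, and no two components share such an element.
\end{proof}

\section{An application to the structure of the group}\label{sec:4}

Throughout this section, $G$ is a nonabelian group of class $c$ with an equal partition of order $s=p^t$ and dimension $k$. Let
\[
G=\gamma_1>\gamma_2>\dots>\gamma_{c+1}=1
\]
be its lower central series. The quotients $L_i=\gamma_i/\gamma_{i+1}$ are vector spaces over $\GF(p)$. Commutation in $G$ makes their direct sum a graded Lie algebra, in which $[L_i,L_1]=L_{i+1}$.

\subsection{The ranks of the commutator forms}\label{sec:4.1}

Corollary~\ref{cor:few} says that most components are abelian. We now insert this information into Lemma~\ref{lem:count}.

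\begin{pro}\label{pro:rank}
For every nonzero linear form $\lambda$ on $L_2$, the alternating form $(x,y)\mapsto\lambda([x,y])$ on $L_1$ has rank at least $2t$.
\end{pro}

\begin{proof}
The form is nonzero, as $[L_1,L_1]=L_2$. Let its rank be $2m$, and assume that $1\leq m<t$. Let $K$ be the preimage in $G$ of its radical, so that $G/K$ is a nondegenerate symplectic space of dimension $2m$.

If $H$ is an abelian component, then $HK/K$ is totally isotropic, and so $|G:HK|\geq p^m$. Let $a$ be the number of abelian components. All terms on the left side of Equation~\eqref{eq:normal} are nonnegative, and therefore
\[
a\,s\,(p^m-1)\leq(r-1)(p^{2m}-1)\,.
\]
As $p\geq3$ and $t\geq m+1\geq2$, this gives
\[
\frac{a}{r}<\frac{p^m+1}{p^t}\leq\frac1p+\frac1{p^2}\leq\frac49\,.
\]
But $a/r>5/6$ by Corollary~\ref{cor:few}.
\end{proof}

The Jacobi identity carries this bound down the series. For a linear form $\lambda$ on $L_{i+1}$, put
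\[
W_\lambda=\{\,x\in L_1\colon\,\lambda([u,x])=0\text{ for all }u\in L_i\,\}\,.
\]

\begin{pro}\label{pro:pairing}
If $1\leq i<c$ and $\lambda$ is a nonzero linear form on $L_{i+1}$, then $W_\lambda$ has codimension at least $t$ in $L_1$.
\end{pro}

\begin{proof}
We use induction on $i$. The case $i=1$ is contained in Proposition~\ref{pro:rank}. Let $i\geq2$, and assume that $W_\lambda$ has codimension $j<t$.

For $u\in L_{i-1}$, define a linear form on $L_2$ by $\mu_u(w)=\lambda([u,w])$. For all $x,y\in L_1$,
\begin{equation}\label{eq:jacobi}
\mu_u([x,y])=\lambda([[u,x],y])-\lambda([[u,y],x])\,.
\end{equation}
The right side vanishes when $x,y\in W_\lambda$. An alternating form with a totally isotropic subspace of codimension $j$ has rank at most $2j<2t$. Hence $\mu_u=0$ for every $u$, by Proposition~\ref{pro:rank}.

Since $[L_i,L_1]=L_{i+1}$, there is an element $y\in L_1$ for which $\lambda'(v)=\lambda([v,y])$ is a nonzero linear form on $L_i$. For $x\in W_\lambda$ and $u\in L_{i-1}$, Equation~\eqref{eq:jacobi} now gives
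\[
\lambda'([u,x])=\lambda([[u,y],x])=0\,.
\]
Thus $W_{\lambda'}$ contains $W_\lambda$ and has codimension less than $t$, contrary to the induction hypothesis.
\end{proof}

\subsection{An upper bound on the class}\label{sec:4.2}

\begin{thm}\label{thm:main}
Assume that a nonabelian group $G$ of class $c$ has an equal partition of order $s=p^t$ and dimension $k$, with $r$ components. Then
\begin{enumerate}
\item $|G:G'|\geq s^2$;
\item $|\gamma_i:\gamma_{i+1}|\geq s$ for $2\leq i<c$;
\item $c\leq k-1$;
\item the number of nonabelian components is at most
\[
\frac{s^{k-2}-1}{p-1}<\frac{r}{(p-1)s}\,.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{pro:rank} gives $\dim L_1\geq2t$, which is (1).

For $2\leq i<c$, choose a nonzero linear form $\lambda$ on $L_{i+1}$. The codimension of $W_\lambda$ is the rank of a bilinear form on $L_i\times L_1$, so it is at most $\dim L_i$. Hence (2) follows from Proposition~\ref{pro:pairing}.

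Adding the dimensions of $L_1,\dots,L_c$, we find
\[
kt\geq2t+(c-2)t+1>ct\,,
\]
which proves (3).

By (1) we have $|G'|\leq s^{k-2}$. We obtain (4) by counting the elements of $G'$ as in the proof of Corollary~\ref{cor:few}, and by Equation~\eqref{eq:r}.
\end{proof}

The same two propositions restrict the representations of $G$.

\begin{cor}\label{cor:char}
If $G$ has an equal partition of order $s$, then $s$ divides the degree of every nonlinear irreducible complex character of $G$.
\end{cor}

\begin{proof}
Let $\chi$ be such a character, and let $i\geq1$ be the largest integer with $\gamma_{i+1}\not\leq\ker\chi$. By Schur's lemma, each $z\in\gamma_{i+1}$ acts as a scalar $\zeta^{\lambda(z)}$, where $\zeta$ is a primitive $p$th root of unity and $\lambda$ is a nonzero linear form on $L_{i+1}$.

If $i=1$, let $A$ be the preimage in $G$ of a maximal totally isotropic subspace for the form $\lambda([x,y])$. If $i\geq2$, let $A=\gamma_i$, and note that $A'\leq\gamma_{2i}\leq\gamma_{i+2}$. In both cases $A$ is normal and $A'\leq\ker\chi$. So the restriction of $\chi$ to $A$ has a linear constituent $\varphi$, and
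\[
\varphi(g^{-1}ag)=\varphi(a)\,\zeta^{\lambda([a,g])}\qquad\text{for }a\in A,\ g\in G\,.
\]
The stabilizer of $\varphi$ in $G$ is therefore $A$ if $i=1$, and it is the preimage of $W_\lambda$ if $i\geq2$. Its index is a multiple of $s$ by Propositions~\ref{pro:rank} and~\ref{pro:pairing}, and this index divides $\chi(1)$ by Clifford's theorem.
\end{proof}

\begin{example}
Let $E$ be the nonabelian group of order $p^3$ and exponent $p$, and let $G=E\times V$, where $V$ is elementary abelian. Equation~\eqref{eq:count} and the exponent condition allow an equal partition of order $p^t$ whenever $|G|$ is a proper power of $p^t$. However, $G$ has an irreducible character of degree $p$. By Corollary~\ref{cor:char}, its only equal partition is the one into subgroups of order $p$, however large $V$ may be.
\end{example}

\section{Examples and two constructions}\label{sec:5}

In this section, dimensions are taken over $\GF(p)$, and a \emph{point} is a subspace of dimension one. A \emph{partial $t$-spread} is a set of $t$-dimensional subspaces, no two of which share a point. It is a \emph{$t$-spread} if it covers all points. A space whose dimension is divisible by $t$ has a $t$-spread. As the general linear group is transitive on the $t$-dimensional subspaces, one member of the $t$-spread may be prescribed.

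Both constructions use the classical exchange of the two rulings of a Segre variety. Let $C$ and $D$ be spaces of dimension $t$. We call the set of points $\langle c\otimes d\rangle$ of $C\otimes D$ a \emph{grid}. Its \emph{rows} are the spaces $c\otimes D$ with $c\neq0$, and its \emph{columns} are the spaces $C\otimes d$ with $d\neq0$. Each point of the grid lies in exactly one row and in exactly one column.

\subsection{The bound on the class is tight}\label{sec:5.1}

\begin{example}
Let $2\leq c<p$ and $s=p^t$. Consider the Lie algebra over $\GF(s)$ with basis $x,y_1,\dots,y_c$, where $[x,y_i]=y_{i+1}$ for $i<c$, and where $[x,y_c]$ and all $[y_i,y_j]$ are zero. Its subspaces $\GF(s)v$, for $v\neq0$, are abelian subalgebras. By Proposition~\ref{pro:lazard} they form an equal partition, of order $s$ and dimension $c+1$, of a group of class $c$. Equality holds in parts (1), (2) and (3) of Theorem~\ref{thm:main}.
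\end{example}

\subsection{An explicit construction}\label{sec:5.2}

Let $p$ be odd and $F=\GF(p^6)$. More elements of $F$ have nonzero absolute trace than lie in proper subfields, so there is an element $\xi$ of degree six with nonzero trace. Then $1,\xi,\xi^2,\xi^3,\xi^4,\xi^6$ is a basis of $F$. These are the six products of pairs of basis vectors of $A=\langle1,\xi,\xi^3\rangle$. Hence, given a nonzero linear form $\ell$ on $A$, there is a $\GF(p)$-linear map $\pi\colon F\to F$ with
\[
\pi(\alpha\beta)=\ell(\alpha)\beta+\ell(\beta)\alpha\qquad\text{for all }\alpha,\beta\in A\,.
\]
We make $L=F^3$ a Lie algebra of class two over $\GF(p)$ by setting
\[
[(u_1,u_2,u_3),(v_1,v_2,v_3)]=\bigl(0,0,\pi(u_1v_2-u_2v_1)\bigr)\,.
\]

The spaces $Fv$, for $v\neq0$, are abelian and partition $L$. Choose a $3$-spread in each of them, and let it contain $Av$ whenever $v\in\GF(p)^3$. This gives a partition of $L$ into abelian subalgebras of dimension three.

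The spaces $Av$ just mentioned are the columns of a grid whose rows are the spaces $\alpha\GF(p)^3$, for nonzero $\alpha\in A$. Since $\pi(\alpha^2)=2\ell(\alpha)\alpha$, each row is a subalgebra, and it is nonabelian exactly when $\ell(\alpha)\neq0$. Replacing the columns by the rows, we arrive at the following result.

\begin{pro}\label{pro:small}
For every odd prime $p$, some group of order $p^{18}$ has an equal partition of order $p^3$ with exactly $p^2$ nonabelian components.
\end{pro}

\subsection{A construction with a prescribed component}\label{sec:5.3}

A direct power of a group contains a diagonal copy of the group for each nonempty set of coordinates. Our plan is to exchange abelian components for such copies. We first do so with signed multiplicities and then remove the overlaps. This two-step scheme is familiar from design theory; for subspaces it is used by Keevash, Sah and Sawhney \cite{keevash}.

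Fix $t\geq2$. A point of $\GF(p)^n$ is \emph{diagonal} if it is spanned by a vector with all entries in $\{0,1\}$. There are $2^n-1$ diagonal points, and they remain diagonal when zero coordinates are appended. We write $\mathbf{1}_Y$ for the characteristic function of a set $Y$ of points, and we identify a subspace with the set of its points.

We need a bound of van Emde Boas and Kruyswijk, see \cite[Theorem~1.1]{alford}: if $\Gamma$ is a finite abelian group with $e\Gamma=0$, where $e\geq1$, then every sequence of more than $e(1+\ln|\Gamma|)$ elements of $\Gamma$ has a nonempty subsequence with sum zero.

\begin{lem}\label{lem:signed}
For large $n$ there is a nonempty set $X$ of diagonal points of $\GF(p)^n$ such that $\mathbf{1}_X$ is an integer combination of functions $\mathbf{1}_U$ with $\dim U=t$.
\end{lem}

\begin{proof}
Let $n>t$ and $V=\GF(p)^n$. Let $\Gamma$ be the group of integer-valued functions on the points of $V$, modulo the subgroup generated by the functions $\mathbf{1}_U$ with $\dim U=t$. We bound the exponent of $\Gamma$ and the number of its generators.

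Put $\theta_j=(p^j-1)/(p-1)$. Let $P$ be a point of a space $W$ of dimension $t+1$. Summing over subspaces $U$ of dimension $t$, we get
\begin{equation}\label{eq:local}
\sum_{U\subset W}\mathbf{1}_U=\theta_t\mathbf{1}_W\,,\qquad
\sum_{P\subset U\subset W}\mathbf{1}_U=p^{t-1}\mathbf{1}_P+\theta_{t-1}\mathbf{1}_W\,.
\end{equation}
Hence $e\Gamma=0$ for $e=p^{t-1}\theta_t$.

For a prime $l$, an element of $\Hom(\Gamma,\GF(l))$ is a function $f$ from the points to $\GF(l)$ that sums to zero on each subspace of dimension $t$. If $l\neq p$, then the second identity in \eqref{eq:local} shows that $f$ is constant on every $W$. So $f$ is constant, and $\Hom(\Gamma,\GF(l))$ has dimension at most one.

Let $l=p$, and regard $f$ as a function on $V$ with $f(0)=0$. By the first identity in \eqref{eq:local}, $f$ sums to zero on every $W$. If $v\notin U$, the vectors of $v+U$ represent each point of $\langle v,U\rangle$ outside $U$ once. It follows that $f$ sums to zero on every affine subspace of dimension $t$. In other words, the linear extension of $f$ to the group algebra $R=\GF(p)[V]$ vanishes on the ideal $I$ spanned by the sums of these affine subspaces.

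The next step is a standard fact on generalized Reed--Muller codes, compare \cite{delsarte}, and we include the argument. Write $V$ multiplicatively, let $J$ be the augmentation ideal of $R$, and put $N=t(p-1)$. Since $(g-1)^{p-1}=1+g+\dots+g^{p-1}$, each product
\[
(g_1-1)^{p-1}\cdots(g_t-1)^{p-1}\,,\qquad g_1,\dots,g_t\in V\,,
\]
is either zero or the sum of a subspace of dimension $t$, and so lies in $I$. Every element of $J$ is congruent modulo $J^2$ to some $g-1$. As $(p-1)!$ is invertible, polarization expresses any product of $p-1$ elements of $J$ as a linear combination of $(p-1)$th powers of elements of $J$. Therefore $J^N\subseteq I+J^{N+1}$, and since $J$ is nilpotent, $J^N\subseteq I$. The algebra $R/J^N$ is spanned by the monomials of degree less than $N$ in $n$ elements. Thus $\Hom(\Gamma,\GF(p))$ has dimension at most $(n+1)^N$.

We conclude that $\Gamma$ is generated by $(n+1)^N$ elements, and that
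\[
\ln|\Gamma|\leq(n+1)^N\ln e\,.
\]
Neither $e$ nor $N$ depends on $n$. So $2^n-1>e(1+\ln|\Gamma|)$ for large $n$, and then some nonempty set of diagonal points has sum zero in $\Gamma$.
\end{proof}

\begin{lem}\label{lem:trade}
For some $m$ there are partial $t$-spreads $\mathcal A$ and $\mathcal B$ in $\GF(p)^m$, and a nonempty set $X$ of diagonal points, such that
\begin{equation}\label{eq:trade}
\mathbf{1}_X+\sum_{A\in\mathcal A}\mathbf{1}_A=\sum_{B\in\mathcal B}\mathbf{1}_B\,.
\end{equation}
\end{lem}

\begin{proof}
Take $V=\GF(p)^n$ and $X$ from Lemma~\ref{lem:signed}, and write $\mathbf{1}_X$ as a sum of terms $\pm\mathbf{1}_U$, with repetitions allowed. Call a point \emph{clean} if it lies in at most one positive term and in at most one negative term. We change the expression, appending coordinates as needed, until all points are clean. The positive terms then form $\mathcal B$ and the negative terms form $\mathcal A$.

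First we treat each original term $\varepsilon\mathbf{1}_U$ in turn. Embed $C\otimes D$ in a larger space in such a way that $U$ is a row, and that $C\otimes D$ meets the space used so far in $U$ only. Replace the term by all the columns, with sign $\varepsilon$, and all the other rows, with sign $-\varepsilon$. The sum is unchanged. When this has been done for all original terms, every point outside $V$ is clean, and each term contains at most one point of $V$. Two terms through a point $P$ of $V$ are columns of different grids, so they meet in $P$ only.

At each point $P$ of $V$, the number of positive terms minus the number of negative terms is $0$ or $1$. Pair each negative term through $P$ with its own positive term through $P$. No term belongs to two pairs.

Now we treat each pair $(U^+,U^-)$ in turn. As $U^+\cap U^-$ is a point $P$, we can embed $C\otimes D$ in a larger space in such a way that
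\[
U^+=C\otimes d_0\,,\qquad U^-=c_0\otimes D\,,
\]
and that $C\otimes D$ meets the space used so far in $U^++U^-$ only. A point of the grid outside $U^+\cup U^-$ has a nonzero image in $(C/\langle c_0\rangle)\otimes(D/\langle d_0\rangle)$. It therefore lies outside $U^++U^-$, and so it is a new point. Replace $\mathbf{1}_{U^+}-\mathbf{1}_{U^-}$ by the rows other than $U^-$, with positive sign, and the columns other than $U^+$, with negative sign. Again the sum is unchanged.

This replacement removes one positive and one negative term at $P$. At every other old point it preserves both the number of positive terms and the number of negative terms, and all new points are clean. After the last pair has been treated, each point of $V$ lies in at most one term. Hence all points are clean.
\end{proof}

The last lemma completes a family of abelian subalgebras to a partition.

\begin{lem}\label{lem:extend}
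Let $M$ be a finite Lie algebra over $\GF(p)$, and let $\mathcal S$ be a partial $t$-spread of $M$ consisting of abelian subalgebras. Put $F=\GF(p^t)$. Then $\mathcal S$ is contained in a $t$-spread of $F\otimes M$ consisting of abelian subalgebras.
\end{lem}

\begin{proof}
We identify $M$ with $1\otimes M$. The spaces $F\otimes U$, for $U\in\mathcal S$, are abelian $F$-subspaces of $F\otimes M$, and they meet each other trivially. In each $F\otimes U$ choose a $t$-spread that contains $U$. The remaining nonzero vectors $v$ are partitioned by the abelian subalgebras $Fv$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $H$ be a nontrivial finite group of exponent $p$ and class less than $p$. Then some finite group of the same class has an equal partition with a component isomorphic to $H$.
\end{thm}

\begin{proof}
Let $|H|=p^t$. If $t=1$ we take $H\times H$, so assume that $t\geq2$. Let $\mathfrak h$ be the Lie algebra of $H$ given by Proposition~\ref{pro:lazard}. With $m$, $X$, $\mathcal A$ and $\mathcal B$ as in Lemma~\ref{lem:trade}, let
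\[
M=\GF(p)^m\otimes\mathfrak h
\]
be the direct sum of $m$ copies of $\mathfrak h$.

If $U$ is a subspace of $\GF(p)^m$ of dimension $t$ and $\langle h\rangle$ is a point of $\mathfrak h$, then $U\otimes h$ is an abelian subalgebra of $M$ of dimension $t$. If $P$ is a diagonal point, then $P\otimes\mathfrak h$ is a subalgebra isomorphic to $\mathfrak h$. With $\langle h\rangle$ running through the points of $\mathfrak h$, put
\begin{align*}
\mathcal S&=\{\,B\otimes h\colon\,B\in\mathcal B\,\}\,,\\
\mathcal S'&=\{\,A\otimes h\colon\,A\in\mathcal A\,\}\cup\{\,P\otimes\mathfrak h\colon\,P\in X\,\}\,.
\end{align*}
A point $\langle v\otimes h\rangle$ determines both $\langle v\rangle$ and $\langle h\rangle$. So Equation~\eqref{eq:trade} shows that $\mathcal S$ and $\mathcal S'$ are partial $t$-spreads that cover the same points, namely the points $\langle v\otimes h\rangle$ for which $\langle v\rangle$ is covered by $\mathcal B$.

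Extend $\mathcal S$ by Lemma~\ref{lem:extend}, and then replace $\mathcal S$ by $\mathcal S'$. The result is a $t$-spread of $\GF(p^t)\otimes M$ that consists of subalgebras, and at least one of them is isomorphic to $\mathfrak h$. This Lie algebra has the same class as $\mathfrak h$, so Proposition~\ref{pro:lazard} gives the required group.
\end{proof}

In particular, a nontrivial group of order $p^t$ with $t\leq p$ is a component of an equal partition if and only if it has exponent $p$.

\section{Infinite groups and unequal orders}\label{sec:6}

The second statement of Theorem~\ref{thm:isaacs} assumes that the group is finite and that the components have equal orders. We show that neither assumption can be dropped.

\begin{pro}\label{pro:infinite}
For every odd prime $p$, there is a countably infinite group of exponent $p$ and class two with a partition into nonabelian subgroups of order $p^3$.
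\end{pro}

\begin{proof}
Let $L$ be a finite Lie algebra over $\GF(p)$ with a central subspace $Z$ containing $[L,L]$. Suppose that we have a partial $3$-spread of nonabelian subalgebras of $L$, and that the vector $x\neq0$ is not covered by it.

If $x\notin Z$, choose a linear form $f$ on $L$ with $f(Z)=0$ and $f(x)=1$. Adjoin new basis vectors $y$ and $z$, where $z$ is central and $[u,y]=f(u)z$ for $u\in L$, and add $z$ to $Z$. If $x\in Z$, adjoin new basis vectors $y$ and $z$ that commute with $L$ and satisfy $[y,z]=x$. In both cases the larger algebra is of the same kind as $L$, and $\langle x,y,z\rangle$ is a nonabelian subalgebra that meets $L$ in $\langle x\rangle$. It can therefore be added to the partial $3$-spread.

Start with $\dim L=1$ and $Z=0$, and repeat this step, always choosing an uncovered vector that was created as early as possible. The union of the algebras is partitioned into nonabelian subalgebras of dimension three. The product $u+v+\frac12[u,v]$ makes it the required group.
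\end{proof}

\begin{example}
Let $V=\GF(43)^3$, with basis $e_1,e_2,e_3$, and let $\eta$ and $\omega$ be elements of $\GF(43)$ of multiplicative orders $7$ and $3$. The maps
\[
a=\operatorname{diag}(\eta,\eta^2,\eta^4)\qquad\text{and}\qquad b\colon e_1\mapsto e_2\mapsto e_3\mapsto\omega e_1
\]
generate a nonabelian group $Q$ of order $63$, whose only subgroups of prime order are $\langle a\rangle$ and $\langle b^3\rangle$. The group $Q$ acts on the Lie algebra $V\oplus\bigwedge^2V$ of class two, in which $[u,v]=u\wedge v$ for $u,v\in V$. Neither $a$ nor $b^3$ has the eigenvalue $1$ on this algebra. The semidirect product of the corresponding group with $Q$ is thus a Frobenius group. Its kernel and its complements form a partition with no abelian component.
\end{example}

For finite groups, Proposition~\ref{pro:exponent} and Theorem~\ref{thm:universal} leave undecided only the components of class at least $p$. The exchange of $\mathcal S$ for $\mathcal S'$ can be carried out in a direct power of any group of exponent $p$. It is Lemma~\ref{lem:extend} that depends on a Lie algebra, and we have no substitute for it.

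\begin{question}
Is every finite group of exponent $p$ and class at least $p$ a component of an equal partition of a finite group?
\end{question}

\end{document}
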